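\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{times}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\O{\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bg}{{\bf g}}
\newcommand{\br}{{\bf r}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}

\title[A Level-Set Form of the Fractional Korn Inequality]{A Level-Set Form of the Fractional Korn Inequality on John Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

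\begin{document}
\subjclass[2020]{26D10, 46E35, 46E30, 74B99.}

\begin{abstract}
We prove that the fractional Korn inequality holds level by level. On a John domain, once a single rigid motion is subtracted, the distribution function of the difference quotient of order $\sigma$ of a measurable vector field is controlled by that of its projected difference quotient, both taken with respect to $|x-y|^{\gamma-n}\dd x\dd y$. We determine all pairs $(\sigma,\gamma)\in\R^2$ for which this is true. The fractional Korn inequality follows for every $0<p\le\infty$, and an endpoint estimate gives it in every fractional Orlicz space. We also prove truncated and weighted versions. For $\sigma<1$, $\gamma>0$ and finite measures, these hold if and only if the domain is John and the weight satisfies a condition involving the Assouad dimension of the boundary.
\end{abstract}

\maketitle

\section{Introduction}

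Let $\O\subset\R^n$, $n\ge2$, be a bounded domain, and write $\varepsilon(\bu)$ for the symmetric part of the gradient of $\bu:\O\to\R^n$. The kernel of $\varepsilon$ is the space $RM$ of infinitesimal rigid motions $\br(x)=Ax+b$, with $A$ skew-symmetric. The second case of the Korn inequality,
\begin{equation}\label{eq:korn}
\inf_{\br\in RM}\|\nabla(\bu-\br)\|_{L^p(\O)}\le C\|\varepsilon(\bu)\|_{L^p(\O)},
\end{equation}
holds on John domains for $1<p<\infty$ \cite{ADM}. The choice of norm is essential. The inequality is false for $p=1$ \cite{Or,CFM} and for $p=\infty$, and in Orlicz spaces it requires both the Young function and its conjugate to be doubling \cite{BD}. In particular, \eqref{eq:korn} cannot come from a comparison of individual level sets of $|\nabla(\bu-\br)|$ and $|\varepsilon(\bu)|$.

In linearized peridynamics the strain is replaced by the component of $\bu(x)-\bu(y)$ along $x-y$. This leads to the seminorms
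\begin{align*}
|\bu|_{W^{s,p}(\O)}^p&=\int_\O\int_\O\frac{|\bu(x)-\bu(y)|^p}{|x-y|^{n+sp}}\dd y\dd x,\\
|\bu|_{X^{s,p}(\O)}^p&=\int_\O\int_\O\frac{|(\bu(x)-\bu(y))\cdot(x-y)|^p}{|x-y|^{n+sp+p}}\dd y\dd x,
\end{align*}
where $0<s<1$, and to the fractional Korn inequality
\begin{equation}\label{eq:fkorn}
\inf_{\br\in RM}|\bu-\br|_{W^{s,p}(\O)}\le C|\bu|_{X^{s,p}(\O)}.
\end{equation}

Let us review what is known. The first results concern the whole space or fields vanishing on the boundary \cite{Me,SM,Ru}. For $1<p<\infty$, inequality \eqref{eq:fkorn} was proved in \cite{HMMS} for domains with a small Lipschitz constant. Acosta, Drelichman, Dur\'an, L\'opez-Garc\'ia and Ojea \cite[Theorem 6.1]{ADDLO} extended it to uniform domains. They deduced it from an inequality on John domains in which $y$ is restricted to a ball $B(x,\tau\dist(x,\partial\O))$, and in which weights are allowed \cite[Theorems 5.2 and 5.6]{ADDLO}. On Lipschitz domains, Mengesha and Scott \cite{MS} reached $p=1$ and $p=\infty$, and obtained a constant independent of $s$ for $1<p<\infty$. Harutyunyan and Mikayelyan \cite{HM}, using \cite{H}, treated uniform domains, $1\le p<\infty$ and more general kernels. Nonlinear versions appear in \cite{Sc,HM}. All these results compare $L^p$ norms.

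Here we show that \eqref{eq:fkorn}, unlike \eqref{eq:korn}, is the integral of an inequality between level sets. For $\sigma,\gamma\in\R$ put
\[
D_\sigma\bu(x,y)=\frac{|\bu(x)-\bu(y)|}{|x-y|^\sigma},\qquad
E_\sigma\bu(x,y)=\frac{|(\bu(x)-\bu(y))\cdot(x-y)|}{|x-y|^{\sigma+1}}.
\]
Let $\nu_\gamma$ be the measure $|x-y|^{\gamma-n}\dd x\dd y$ on $\O\times\O$, and let
\[
W_\lambda(\bu)=\nu_\gamma\{D_\sigma\bu>\lambda\},\qquad X_\lambda(\bu)=\nu_\gamma\{E_\sigma\bu>\lambda\}.
\]
We say that the \emph{level-set Korn inequality} holds if there is a constant $C$ such that for every measurable $\bu$ there is $\br\in RM$ with
\begin{equation}\label{eq:main}
W_{C\lambda}(\bu-\br)\le C\,X_\lambda(\bu)\qquad\text{for all }\lambda>0.
\end{equation}
Our main result (Theorems \ref{thm:main} and \ref{thm:param}) is that, \emph{on every John domain, \eqref{eq:main} holds if and only if}
\begin{equation}\label{eq:adm}
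\sigma\ne1,\qquad \gamma\notin(-1,0],\qquad q:=\frac{\gamma}{\sigma-1}\notin(0,1].
\end{equation}
We call such pairs $(\sigma,\gamma)$ \emph{admissible}. The three exclusions are caused, respectively, by the failure of \eqref{eq:korn} for $p=\infty$, by piecewise rigid motions, and by the failure of \eqref{eq:korn} for $p\le1$. The admissible pairs form four regions:
\[
\begin{array}{llll}
{\rm(I)}&\sigma<1,\ \gamma>0;&\quad{\rm(II)}&\sigma>1,\ \gamma>0,\ q>1;\\[2pt]
{\rm(III)}&\sigma<1,\ \gamma\le-1,\ q>1;&\quad{\rm(IV)}&\sigma>1,\ \gamma\le-1.
\end{array}
\]
The last one is degenerate: there $X_\lambda(\bu)$ is finite only for $\bu\in RM$.

If $s=\sigma-\gamma/p$, the seminorms in \eqref{eq:fkorn} are the norms of $D_\sigma(\bu-\br)$ and $E_\sigma\bu$ in $L^p(\nu_\gamma)$. Thus \eqref{eq:main} gives \eqref{eq:fkorn}, without truncation, on John domains and for all $0<p\le\infty$, with a constant independent of $s$ when $1<p<\infty$. It also gives Korn inequalities for every continuous nondecreasing potential, including bounded ones such as $\min\{t^2,1\}$. For the excluded value $\gamma=0$, which is the one used for fractional Orlicz spaces, we find the exact condition on the potential (Theorem \ref{thm:orlicz}). Every Young function satisfies it.

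The truncated and weighted inequalities of \cite{ADDLO} also have a level-set form, with no restriction on the truncation parameters (Theorem \ref{thm:trunc}). In region (I), for finite measures, we show that the John condition and the condition on the weight are both necessary for it (Theorem \ref{thm:john}). We do not settle whether the condition on the weight is optimal in the remaining cases.

For scalar functions, the quantities $W_\lambda$ were introduced by Nguyen \cite{Ng} and by Brezis, Seeger, Van Schaftingen and Yung \cite{BVY,BSVY} in order to represent Sobolev norms. The range $-1\le\gamma\le0$ is exceptional in that theory too, and Poincar\'e inequalities at a fixed level are studied in \cite{DYYZ,Pi}. Our proofs borrow several ideas. Comparing local rigid motions across dyadic scales is Campanato's method, and dyadic arguments in $L^p$ are used for \eqref{eq:fkorn} in \cite{H,MS}. Replacing means by quantiles goes back to John and Str\"omberg \cite{St}. The passage from Whitney cubes to the whole domain follows \cite{ADDLO,LG}. The main new tools are a rigidity estimate in measure (Lemma \ref{lem:local}) and the construction, from a single level set of $E_\sigma\bu$, of an approximation of $\bu$ with strain in $L^q$ (Lemma \ref{lem:approx}).

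Throughout, vector fields are measurable and finite almost everywhere, $|A|$ is the operator norm, and $\delta(x)=\dist(x,\partial\O)$. The positive constants $c$ and $C$ never depend on $\bu$ or $\lambda$.

\section{Domains and trees}\label{sec:domains}

\begin{definition}
A bounded domain $\O$ is a \textbf{John domain} if there are $x_0\in\O$ and $c_J\in(0,1]$ such that each $x\in\O$ is joined to $x_0$ by a rectifiable curve in $\O$ along which $\delta$ is at least $c_J$ times the length travelled from $x$.
\end{definition}

By following such a curve for a length $\rho/2$, or until it ends, one finds $\kappa\in(0,1)$ such that
\begin{equation}\label{eq:cork}
\O\cap B(z,\rho)\text{ contains a ball of radius }\kappa\rho\qquad(z\in\O,\ 0<\rho\le\diam\O).
\end{equation}
The Assouad dimension $\dim_A(F)$ of a set $F$ is the infimum of the $d$ such that, for $0<\rho<R$, every subset of $F$ of diameter at most $R$ is covered by $C(R/\rho)^d$ balls of radius $\rho$. By \eqref{eq:cork} the boundary of a John domain is porous, and hence $\dim_A(\partial\O)<n$ \cite[Theorem 5.2]{Lu}.

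For any bounded domain, let $\{Q_t\}_{t\in\Gamma}$ be a Whitney decomposition into closed dyadic cubes, with edge-lengths $\ell_t$, such that
\[
3\diam Q_t\le\dist(Q_t,\partial\O)\le8\diam Q_t.
\]
The edge-lengths of touching cubes differ by a factor of at most $2$. Let $U_t$ be the interior of the concentric cube $\frac32Q_t$. It meets only $Q_t$ and the cubes touching $Q_t$, so the $U_t$ have bounded overlap. With $\tau_0=1/(36\sqrt n)$,
\begin{equation}\label{eq:Ut}
B(x,\tau_0\delta(x))\subset U_t\quad(x\in Q_t),\qquad U_t\subset B(x,\tfrac35\delta(x))\quad(x\in U_t).
\end{equation}

In a tree with root $t_0$ we write $t'\preceq t$ if $t'$ lies on the path from $t_0$ to $t$, and we denote the parent of $t$ by $\hat t$. We use the following result of L\'opez-Garc\'ia \cite{LG}; see also \cite[Lemma 3.3]{ADDLO}.

\begin{lemma}\label{lem:tree}
If $\O$ is a John domain, there are a rooted tree structure on $\Gamma$ and a constant $K$ such that $Q_t$ touches $Q_{\hat t}$, and $Q_t\subset KQ_{t'}$ whenever $t'\preceq t$.
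\end{lemma}

The next estimates are essentially those of \cite[Lemma 5.5]{ADDLO}.

\begin{lemma}\label{lem:hardy}
Let $\O$ be a John domain, $\alpha>0$, $d>\dim_A(\partial\O)$ and $1<q<\infty$. Then
\begin{equation}\label{eq:sums}
\sum_{t'\preceq t}\ell_{t'}^{-\alpha}\le C\ell_t^{-\alpha},\qquad \sum_{t'\succeq t}\ell_{t'}^{d}\le C\ell_t^{d},
\end{equation}
and every nonnegative sequence $\{b_t\}$ satisfies
\begin{equation}\label{eq:hardy}
\sum_{t}\ell_t^d\Big(\sum_{t'\preceq t}b_{t'}\Big)^q\le C\sum_t\ell_t^d\,b_t^q.
\end{equation}
\end{lemma}

\begin{proof}
If $t'\preceq t$, then $Q_t\subset KQ_{t'}$. Hence $\ell_{t'}\ge\ell_t/K$, and boundedly many such $t'$ have a given edge-length. This gives the first sum. The Whitney cubes of edge-length $2^{-j}\ell_t$ inside $KQ_t$ lie within distance $C2^{-j}\ell_t$ of a subset of $\partial\O$ of diameter at most $C\ell_t$. If $\dim_A(\partial\O)<d'<d$, there are at most $C2^{jd'}$ of them, which gives the second sum.

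Now choose $\alpha>0$ with $d-\alpha>\dim_A(\partial\O)$. By H\"older's inequality and the first sum,
\[
\Big(\sum_{t'\preceq t}b_{t'}\Big)^q\le C\ell_t^{-\alpha}\sum_{t'\preceq t}\ell_{t'}^\alpha b_{t'}^q.
\]
Multiply by $\ell_t^d$, add over $t$, and use the second sum with exponent $d-\alpha$.
\end{proof}

We need \eqref{eq:korn} without assuming integrability up to the boundary, so we recall the argument.

\begin{proposition}\label{prop:korn}
Let $\O$ be a John domain and $1<q<\infty$. If $\bw\in L^1_{loc}(\O)^n$ and $\varepsilon(\bw)\in L^q(\O)^{n\times n}$, then $\|\nabla\bw-A\|_{L^q(\O)}\le C\|\varepsilon(\bw)\|_{L^q(\O)}$ for some skew-symmetric $A$. The constant is locally bounded in $q$.
\end{proposition}

\begin{proof}
The classical Korn inequality on a cube has a constant locally bounded in $q$. Applied to mollifications of $\bw$, it gives skew-symmetric $M_t$ with $\|\nabla\bw-M_t\|_{L^q(U_t)}\le C\|\varepsilon(\bw)\|_{L^q(U_t)}$. Comparing on $U_t\cap U_{\hat t}$, we get $\ell_t^n|M_t-M_{\hat t}|^q\le C\int_{U_t\cup U_{\hat t}}|\varepsilon(\bw)|^q$. By \eqref{eq:hardy} with $d=n$, we have $\sum_t\ell_t^n|M_t-M_{t_0}|^q\le C\int_\O|\varepsilon(\bw)|^q$. Take $A=M_{t_0}$.
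\end{proof}

\section{Some preliminary results on rigid motions}\label{sec:rigid}

In this section $\sigma$ and $\gamma$ are arbitrary real numbers.

\begin{lemma}\label{lem:affine}
If an affine map $L$ satisfies $|L|\le\theta$ on a subset of $B(z,\rho)$ of measure at least $\kappa\rho^n$, then $\sup_{B(z,\rho)}|L|+\rho|\nabla L|\le C(n,\kappa)\theta$.
\end{lemma}

\begin{proof}
For a nonconstant component $L_i$, the set $\{|L_i|\le\theta\}$ is a slab of width $2\theta/|\nabla L_i|$. Hence $\kappa\rho^n\le C\rho^{n-1}\theta/|\nabla L_i|$, and both bounds follow.
\end{proof}

For a ball $B$ of radius $\rho$, set
\[
[\bv]_B=\min\big\{\theta\ge0:\ |\{x\in B:|\bv(x)|>\theta\}|\le|B|/4\big\}.
\]
If $[\bu-\br]_B\le\theta$ and $[\bu-\br']_B\le\theta$, then $|\br-\br'|\le2\theta$ on half of $B$. By Lemma \ref{lem:affine}, the continuous function $\br\mapsto[\bu-\br]_B$ has bounded sublevel sets in $RM$, so it attains its minimum. We call any minimizer $\br_B$ a \emph{best fit} to $\bu$ on $B$. The same observation gives
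\begin{equation}\label{eq:fit}
\sup_B|\br-\br_B|+\rho|\nabla\br-\nabla\br_B|\le C[\bu-\br]_B\qquad\text{for all }\br\in RM.
\end{equation}

The next lemma is our local result. The algebraic step at its end is the one used to identify the kernel of $E_\sigma$ in \cite[Proposition 1.2]{TM}.

\begin{lemma}\label{lem:local}
Given $\kappa\in(0,1)$, there are $c_0=c_0(n,\kappa)$ and $C_1=C_1(n,\kappa,\sigma)$ with the following property. Let $B\subset S\subset B(z,3\rho)$, where $S$ is measurable and $B$ is a ball of radius at least $\kappa\rho$. For $\bu:S\to\R^n$ and $\lambda>0$, let
\[
P=\{(x,y)\in S\times S:\ |x-y|\ge c_0\rho,\ E_\sigma\bu(x,y)>\lambda\}.
\]
Then every best fit $\br_B$ satisfies
\[
|\{x\in S:|\bu(x)-\br_B(x)|>C_1\lambda\rho^\sigma\}|\le C_1\rho^{-n}|P|.
\]
\end{lemma}

\begin{proof}
By scaling, assume $\rho=\lambda=1$. Let $a_0$ be the center of $B$, and let $a_1,\dots,a_{n+1}$ be the vertices of a regular simplex inscribed in $\partial B(a_0,\kappa/2)$. Any $n+1$ of these $n+2$ points are affinely independent. Fix $c_0$ so small that the balls $B(a_i,c_0)$ lie in $B$, are at mutual distances at least $2c_0$, and satisfy
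\begin{equation}\label{eq:span}
|\xi|\le C\max_{i,j\in I}|\xi\cdot(y_i-y_j)|\qquad(\xi\in\R^n)
\end{equation}
for all $y_i\in B(a_i,c_0)$ and every set $I$ of $n+1$ indices.

We may assume that $|P|$ is smaller than a fixed constant, since otherwise it suffices to take $C_1$ large. Choose the $y_i\in B(a_i,c_0)$ independently and uniformly at random. The probability that some $(y_i,y_j)$ lies in $P$ is at most $C|P|\le1/4$. The set
\[
N=\bigcup_i\{x\in S:(x,y_i)\in P\}
\]
has expected measure at most $C|P|$. By Chebyshev's inequality, we can fix the $y_i$ so that no $(y_i,y_j)$ lies in $P$ and $|N|\le C|P|\le|B|/4$.

Let $L$ be the affine map that agrees with $\bu$ at $y_1,\dots,y_{n+1}$. Then $|(y_i-y_j)\cdot\nabla L\,(y_i-y_j)|\le C$ for $i,j\ge1$, so $|\varepsilon(L)|\le C$ by polarization. Hence there is $\br\in RM$ such that $\bv=\bu-\br$ satisfies $|\bv(y_i)|\le C$ for $i\ge1$. Since $E_\sigma\bv=E_\sigma\bu$, we get $|\bv(y_0)\cdot(y_0-y_i)|\le C$ for $i\ge1$. Taking differences and using \eqref{eq:span}, we obtain $|\bv(y_0)|\le C$.

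Now let $x\in S\setminus N$. At least $n+1$ indices satisfy $|x-y_i|\ge c_0$, and for each of them $|\bv(x)\cdot(x-y_i)|\le C$. Again \eqref{eq:span} gives $|\bv(x)|\le C$. In particular $[\bu-\br]_B\le C$, so $|\br-\br_B|\le C$ on $S$ by \eqref{eq:fit}. Thus $|\bu-\br_B|\le C$ on $S\setminus N$.
\end{proof}

We apply this lemma at all scales. For the rest of this section and in the next one, $\O$ is a John domain of diameter $1$, $B_0\subset\O$ is a ball, and $\bu$ is a field on $\O$. We take $\kappa$ in \eqref{eq:cork} no larger than the radius of $B_0$.

For $k\ge0$ let $\rho_k=2^{-k}$, and choose a maximal subset of $\O$ whose points are at mutual distances at least $\rho_k$. To each of its points $z$ we associate a \emph{cell} $S=\O\cap B(z,3\rho_k)$, labelled by $z_S=z$ and $\rho_S=\rho_k$. Let $\cS_k$ be the family of these cells. The balls $B(z_S,\rho_k)$, $S\in\cS_k$, cover $\O$, and the cells of $\cS_k$ have bounded overlap. The family $\cS_0$ consists of one cell $S_0=\O$.

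For each cell choose a ball $B_S\subset\O\cap B(z_S,\rho_S)$ of radius at least $\kappa\rho_S$, with $B_{S_0}=B_0$. Choose a best fit $\br_S$ to $\bu$ on $B_S$, and put $A_S=\nabla\br_S$. We write $\br_0$ and $A_0$ when $S=S_0$.

Let $P_S(\lambda)$ be the set $P$ of Lemma \ref{lem:local}, and put
\[
\pi_S(\lambda)=\rho_S^{-2n}|P_S(\lambda)|,\qquad N_S(\lambda)=\{x\in S:|\bu-\br_S|>C_1\lambda\rho_S^\sigma\}.
\]
On $P_S(\lambda)$ we have $c_0\rho_S\le|x-y|\le6\rho_S$, so each pair belongs to boundedly many of these sets. Therefore
\begin{equation}\label{eq:budget}
|N_S(\lambda)|\le C_1\pi_S(\lambda)\rho_S^n,\qquad \sum_S\rho_S^{n+\gamma}\pi_S(\lambda)\le CX_\lambda(\bu).
\end{equation}

Two cells are \emph{adjacent} if their generations differ by at most one and $\O\cap B(z_S,2\rho_S)\cap B(z_{S'},2\rho_{S'})\neq\emptyset$. In that case $S\cap S'$ contains a ball of radius $\kappa\min\{\rho_S,\rho_{S'}\}$, by \eqref{eq:cork}. We call $S$ \emph{$\lambda$-good} if $\pi_S(\lambda)\le\pi_0$, and \emph{$\lambda$-bad} otherwise. The constant $\pi_0>0$ is chosen so that, for adjacent $\lambda$-good cells, $N_S(\lambda)\cup N_{S'}(\lambda)$ covers at most half of that ball. By Lemma \ref{lem:affine}, adjacent $\lambda$-good cells satisfy
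\begin{equation}\label{eq:adj}
\sup_S|\br_S-\br_{S'}|+\rho_S|A_S-A_{S'}|\le C\lambda\rho_S^\sigma.
\end{equation}
Moreover, by \eqref{eq:budget},
\begin{equation}\label{eq:bad}
\sum_{S\ \lambda\text{-bad}}\rho_S^{n+\gamma}\le CX_\lambda(\bu).
\end{equation}

The following lemma reduces \eqref{eq:main} to counting the cells with a large rotation.

\begin{lemma}\label{lem:reduction}
For $M,\lambda>0$, let $\mathcal R(M,\lambda)$ be the family of cells with $|A_S-A_0|>M\lambda\rho_S^{\sigma-1}$. Then
\[
W_{C(1+M)\lambda}(\bu-\br_0)\le CX_\lambda(\bu)+C\sum_{S\in\mathcal R(M,\lambda)}\rho_S^{n+\gamma}.
\]
\end{lemma}

\begin{proof}
Two points with $\rho_{k+1}<|x-y|\le\rho_k$ lie in a common cell $S\in\cS_k$. If $S\notin\mathcal R(M,\lambda)$ and $x,y\notin N_S(\lambda)$, then
\[
|(\bu-\br_0)(x)-(\bu-\br_0)(y)|\le2C_1\lambda\rho_k^\sigma+|A_S-A_0|\rho_k\le(2C_1+M)\lambda\rho_k^\sigma.
\]
The pairs of $S\times S$ at such distances have $\nu_\gamma$-measure at most $C\rho_k^{n+\gamma}$. Those with a point in $N_S(\lambda)$ have measure at most $C\rho_k^\gamma|N_S(\lambda)|$. Add over $S$ and use \eqref{eq:budget}.
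\end{proof}

\section{An approximation with integrable strain}\label{sec:approx}

In this section $\lambda=1$ is omitted from the notation, and $X_1(\bu)<\infty$. Let $\{\phi_S\}_{S\in\cS_k}$ be a smooth partition of unity on $\O$ with $\phi_S\ge0$, $\operatorname{supp}\phi_S\subset B(z_S,2\rho_k)$ and $|\nabla\phi_S|\le C/\rho_k$. Define
\[
\bv_k=\sum_{S\in\cS_k}\phi_S\br_S,
\]
so that $\bv_0=\br_0$. Let $F_k$ be the set of centers of the bad cells in $\cS_k\cup\cS_{k+1}$.

Suppose that $x\in\O$ and $\dist(x,F_k)\ge2\rho_k$. The cells $S\in\cS_k\cup\cS_{k+1}$ with $x\in B(z_S,2\rho_S)$ are then good and mutually adjacent. Fix one of them, and write $\bv_j-\br_S=\sum_{S'\in\cS_j}\phi_{S'}(\br_{S'}-\br_S)$. By \eqref{eq:adj}, at the point $x$ we have
\begin{equation}\label{eq:vk}
|\bv_j-\br_S|+\rho_k|\nabla\bv_j-A_S|\le C\rho_k^\sigma\qquad(j=k,k+1),
\end{equation}
and consequently
\begin{equation}\label{eq:incr}
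\rho_k^{-1}|\bv_{k+1}-\bv_k|+|\nabla(\bv_{k+1}-\bv_k)|+|\varepsilon(\bv_k)|+|\varepsilon(\bv_{k+1})|\le C\rho_k^{\sigma-1}.
\end{equation}

Let $O_k=\{x\in\R^n:\dist(x,F_k)<5\rho_k\}$. By \eqref{eq:bad},
\begin{equation}\label{eq:Ok}
\sum_k\rho_k^\gamma|O_k|\le C\sum_k\rho_k^{n+\gamma}\#F_k\le CX_1(\bu).
\end{equation}
Call a line \emph{regular} if it meets only finitely many of the $O_k$. The projection of $O_k$ onto a hyperplane has measure at most $C\rho_k^{n-1}\#F_k$. Thus \eqref{eq:Ok} and the Borel--Cantelli lemma show that
\begin{equation}\label{eq:lines}
\text{if }\gamma\le-1,\text{ almost every line with a given direction is regular.}
\end{equation}
By Fubini's theorem, the line through $x$ and $y$ is then regular for almost every $(x,y)$.

\begin{lemma}\label{lem:approx}
In regions {\rm(II)} and {\rm(III)} there are $\bw\in L^1_{loc}(\O)^n$, sets $V_k\subset\R^n$ and fields $\bg_k\in C^1(\O)^n$, $k\ge0$, such that:
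\begin{enumerate}
\item[(a)] $\|\varepsilon(\bw)\|_{L^q(\O)}^q+\sum_k\rho_k^\gamma|V_k|\le CX_1(\bu)$;
\item[(b)] $|\bg_k|+|\nabla\bg_k|\le C\rho_k^{\sigma-1}$;
\item[(c)] $|\bw+\bg_k-\br_S|\le C\rho_k^\sigma$ on $(\O\cap B(z_S,\rho_k))\setminus V_k$, for every $S\in\cS_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_k=\bigcup_{j\le k}O_j$ in (II), and $V_k=\bigcup_{j\ge k}O_j$ in (III). The bound on $V_k$ in (a) follows from \eqref{eq:Ok} by summing a geometric series. Put $f=\sum_k\rho_k^{\sigma-1}\chi_{O_k}$. A sum of distinct terms of the geometric sequence $\{\rho_k^{\sigma-1}\}$ is at most $C$ times their supremum. Since $(\sigma-1)q=\gamma$, it follows that
\[
\int f^q\le C\sum_k\rho_k^\gamma|O_k|\le CX_1(\bu).
\]
It therefore suffices to construct $\bw$ satisfying (b), (c) and $|\varepsilon(\bw)|\le Cf$.

Choose smooth functions $0\le\eta_k\le1$ with $|\nabla\eta_k|\le C/\rho_k$, equal to $0$ where $\dist(\cdot,F_k)\le3\rho_k$ and to $1$ where $\dist(\cdot,F_k)\ge4\rho_k$. Then \eqref{eq:incr} holds on $\O\cap\operatorname{supp}\eta_k$. For smooth functions $\theta_k$ to be chosen, let
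\[
\bw_j=\bv_0+\sum_{k<j}\theta_k(\bv_{k+1}-\bv_k).
\]
Write $\odot$ for the symmetrized tensor product. Since $\varepsilon(\bv_0)=0$, summation by parts gives
\begin{equation}\label{eq:abel}
\varepsilon(\bw_j)=\sum_{k=0}^{j-1}\nabla\theta_k\odot(\bv_{k+1}-\bv_k)+\sum_{k=1}^{j-1}(\theta_{k-1}-\theta_k)\varepsilon(\bv_k)+\theta_{j-1}\varepsilon(\bv_j).
\end{equation}

\emph{Region {\rm(II)}.} Take $\theta_k=\eta_0\cdots\eta_k$ and $\bg_k=0$. Then $|\nabla\theta_k|\le C\rho_k^{-1}\chi_{V_k}$, and \eqref{eq:incr} holds on $\O\cap\operatorname{supp}\theta_k$. The $k$-th term of $\bw_j$ is thus bounded by $C\rho_k^\sigma$, and its gradient by $C\rho_k^{\sigma-1}$. As $\sigma>1$, the fields $\bw_j$ converge in $C^1$ to a field $\bw$.

The first sum in \eqref{eq:abel} is bounded by $C\sum_k\rho_k^{\sigma-1}\chi_{V_k}\le Cf$. The second is bounded by $Cf$ as well, because $\theta_{k-1}-\theta_k=\theta_{k-1}(1-\eta_k)$. The last term is at most $C\rho_j^{\sigma-1}$, which tends to zero. Hence $|\varepsilon(\bw)|\le Cf$. Outside $V_k$ we have $\theta_0=\dots=\theta_k=1$, so $|\bw-\bv_k|\le C\rho_k^\sigma$. Now (c) follows from \eqref{eq:vk}.

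\emph{Region {\rm(III)}.} Take $\theta_k=1-\eta_k$ and $\bg_k=\sum_{j<k}\eta_j(\bv_{j+1}-\bv_j)$. Since $\sigma<1$, \eqref{eq:incr} gives (b). Outside $V_k$ we have $\bw_j=\bw_k=\bv_k-\bg_k$ for all $j\ge k$. As $|V_k|\to0$, the limit $\bw=\lim_j\bw_j$ exists almost everywhere, and (c) follows from \eqref{eq:vk}.

The first sum in \eqref{eq:abel} is bounded by $Cf$. If $\eta_k(x)\ne\eta_{k-1}(x)$, then $x\in O_{k-1}\cup O_k$, and \eqref{eq:incr} holds at $x$ for at least one of the indices $k-1$, $k$. So the second sum is also bounded by $Cf$. We have no bound for the last term, but it vanishes outside $O_{j-1}$. On a regular line with unit direction $\xi$, for large $j$, that term vanishes and $\bw=\bw_j$. Hence $\bw$ is smooth along the part of the line in $\O$, and there
\begin{equation}\label{eq:slice}
|\partial_\xi(\bw\cdot\xi)|=|\xi\cdot\varepsilon(\bw_j)\xi|\le Cf.
\end{equation}

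To see that $\bw$ is locally integrable, let $B\subset\O$ be a ball and put $H(x,y)=(\bw(x)-\bw(y))\cdot(x-y)$. By \eqref{eq:lines} and \eqref{eq:slice},
\[
|H(x,y)|\le C\int_0^1f(x+t(y-x))\dd t\qquad\text{a.e. in }B\times B,
\]
so $H\in L^1(B\times B)$. Choose affinely independent $y_0,\dots,y_n$ with $H(\cdot,y_i)\in L^1(B)$. The function $H(\cdot,y_0)-H(\cdot,y_i)$ differs from $\bw\cdot(y_i-y_0)$ by an affine function. Therefore $\bw\in L^1(B)^n$. Integration by parts along lines now shows that $|\xi\cdot\varepsilon(\bw)\xi|\le Cf$ in the sense of distributions for every unit vector $\xi$. Thus $|\varepsilon(\bw)|\le Cf$.
\end{proof}

\begin{lemma}\label{lem:IV}
In region {\rm(IV)}, $X_1(\bu)<\infty$ implies that $\bu$ agrees almost everywhere with a rigid motion.
\end{lemma}

\begin{proof}
By \eqref{eq:budget} and \eqref{eq:Ok}, almost every point lies in only finitely many of the sets $O_k\cup\bigcup_{S\in\cS_k}N_S$. At such a point \eqref{eq:vk} gives $|\bv_k-\bu|\le C\rho_k^\sigma$ for large $k$, so $\bv_k\to\bu$. Let $B\subset\O$ be a ball. If $x,y\in B$ lie on a regular line, then for large $k$ \eqref{eq:incr} gives $|(\bv_k(x)-\bv_k(y))\cdot(x-y)|\le C\rho_k^{\sigma-1}$, which tends to zero. Hence $E_\sigma\bu=0$ almost everywhere in $B\times B$. By Lemma \ref{lem:local} with $S=B$ and $\lambda\to0$, the field $\bu$ is a rigid motion on $B$. The conclusion follows because $\O$ is connected.
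\end{proof}

\section{The level-set Korn inequality on John domains}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\O\subset\R^n$ be a John domain, let $B_0\subset\O$ be a ball, and let $(\sigma,\gamma)$ satisfy \eqref{eq:adm}. There is a constant $C$ such that, for every measurable $\bu:\O\to\R^n$, every best fit $\br$ to $\bu$ on $B_0$ and every $\lambda>0$,
\[
\nu_\gamma\{D_\sigma(\bu-\br)>C\lambda\}\le C\,\nu_\gamma\{E_\sigma\bu>\lambda\}.
\]
The constant is invariant under translations and dilations of $(\O,B_0)$, and depends on $B_0$ only through a lower bound for its radius. It stays bounded when $(\sigma,\gamma)$ ranges over a compact subset of region {\rm(II)}.
\end{theorem}

Note that the same rigid motion works for all $\lambda$, $\sigma$ and $\gamma$.

\begin{proof}
Passing from $\bu$ to $L^\sigma\bu(\cdot/L)$ multiplies both sides by $L^{n+\gamma}$, and we may also divide $\bu$ by $\lambda$. So assume that $\diam\O=1$, $\lambda=1$ and $X_1(\bu)<\infty$, and take $\br_0=\br$. In region (IV), Lemma \ref{lem:IV} gives $\bu=\br$, and there is nothing more to prove.

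\emph{Region {\rm(I)}.} To each $S\in\cS_k$, $k\ge1$, assign a parent $S'\in\cS_{k-1}$ with $|z_S-z_{S'}|<\rho_{k-1}$. A cell is adjacent to its parent. The descendants of $S'\in\cS_j$ have their centers in $B(z_{S'},2\rho_j)$, so at most $C2^{(k-j)n}$ of them belong to $\cS_k$. If $S\in\cS_k$ and all its ancestors are good, then \eqref{eq:adj} and $\sigma<1$ give
\[
|A_S-A_0|\le C\sum_{j\le k}\rho_j^{\sigma-1}\le M\rho_k^{\sigma-1}
\]
for a constant $M$. Hence every cell in $\mathcal R(M,1)$ is bad or descends from a bad cell. Since $\gamma>0$,
\[
\sum_{S\in\mathcal R(M,1)}\rho_S^{n+\gamma}\le C\sum_{S'\text{ bad}}\rho_{S'}^{n+\gamma}\sum_{i\ge0}2^{-i\gamma}\le CX_1(\bu).
\]
Lemma \ref{lem:reduction} finishes this case.

\emph{Regions {\rm(II)} and {\rm(III)}.} Fix a number $X>X_1(\bu)$. It suffices to show that $W_C(\bu-\br_0)\le CX$ with $C$ independent of $X$. Let $\bw$ be given by Lemma \ref{lem:approx}, and let $A$ be the matrix that Proposition \ref{prop:korn} assigns to it. The function
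\[
h=(|\nabla\bw-A|+X^{1/q})\chi_\O
\]
satisfies $\int h^q\le CX$. Denote its mean over a ball $B$ by $h_B$.

We first compare $A_S$ with $A$, for cells $S\in\cS_k$ such that
\begin{equation}\label{eq:half}
|B_S\cap V_k|\le|B_S|/2.
\end{equation}
By the Poincar\'e and Chebyshev inequalities, there is $b\in\R^n$ with $|\bw-Ax-b|\le C\rho_kh_{B_S}$ on three quarters of $B_S$. By (b), the field $\bg_k$ differs from a constant by at most $C\rho_k^\sigma$ on $B_S$. So, by (c), an affine map with gradient $A_S-A$ is bounded by $C(\rho_k^\sigma+\rho_kh_{B_S})$ on a quarter of $B_S$. Lemma \ref{lem:affine} yields
\begin{equation}\label{eq:ASA}
|A_S-A|\le C(\rho_k^{\sigma-1}+h_{B_S}).
\end{equation}

Next we compare $A$ with $A_0$. The set $Z_j=V_j\cup\bigcup_{S\in\cS_j}N_S$ has measure at most $CX\rho_j^{-\gamma}$. Hence there is a constant $\Lambda$ such that $|Z_j|\le|B_0|/8$ whenever $\rho_j^\gamma\ge\Lambda X$. By (b) and (c), $|\bu-\bw|\le C\rho_j^{\sigma-1}$ on $\O\setminus Z_j$. Also, for some $b$, we have $|\bw-Ax-b|\le CX^{1/q}$ on seven eighths of $B_0$. Therefore \eqref{eq:fit} gives
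\[
|A-A_0|\le C\big((\rho_j^\gamma)^{1/q}+X^{1/q}\big)\qquad\text{whenever }\rho_j^\gamma\ge\Lambda X.
\]
In (II) we may assume $\Lambda X\le1$, since otherwise $\nu_\gamma(\O\times\O)\le CX$. In both regions, then, some $j$ satisfies $\rho_j^\gamma\ge\Lambda X$, and we take the one with the smallest $\rho_j^\gamma$. This gives $|A-A_0|\le CX^{1/q}$ in (II), and $|A-A_0|\le C(1+X^{1/q})$ in (III).

In (III) we have $1\le\rho_k^{\sigma-1}$ for all $k$. Thus, in both regions, \eqref{eq:ASA} shows that the cells with \eqref{eq:half} satisfy
\[
|A_S-A_0|\le M(\rho_k^{\sigma-1}+h_{B_S})
\]
for a constant $M$. Let $\mathcal M$ be the uncentered Hardy--Littlewood maximal operator. If $S\in\cS_k\cap\mathcal R(2M,1)$, then either \eqref{eq:half} fails or $B_S\subset\{\mathcal Mh>\rho_k^{\sigma-1}\}$. The balls $B_S$ of one generation have bounded overlap, so
\begin{align*}
\sum_{S\in\mathcal R(2M,1)}\rho_S^{n+\gamma}
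&\le C\sum_k\rho_k^\gamma|V_k|+C\sum_k(\rho_k^{\sigma-1})^q\,|\{\mathcal Mh>\rho_k^{\sigma-1}\}|\\
&\le CX+C\int(\mathcal Mh)^q\le CX,
\end{align*}
where the last step uses $q>1$. Lemma \ref{lem:reduction} gives the inequality.

Finally, $\sigma$ and $\gamma$ enter the constants only through powers of fixed numbers, geometric series with exponents $\sigma$, $\sigma-1$ and $\gamma$, and the Korn and maximal inequalities in $L^q$. All of these are bounded on compact subsets of (II).
\end{proof}

For $\gamma=0$, the argument used in region (I) gives the following substitute.

\begin{proposition}\label{prop:zero}
Let $\O$, $\bu$ and $\br$ be as in Theorem \ref{thm:main}, and let $\sigma<1$ and $\gamma=0$. Then
\[
W_{C\lambda}(\bu-\br)\le C\int_\lambda^\infty X_\mu(\bu)\frac{\dd\mu}{\mu}\qquad\text{for all }\lambda>0.
\]
\end{proposition}

\begin{proof}
Assume $\diam\O=1$ and let $\theta=2^{(1-\sigma)/2}>1$. Suppose that, for each $0\le i\le k$, the $i$-th ancestor of $S\in\cS_k$ is $\theta^i\lambda$-good, the $0$-th ancestor being $S$. A cell that is good at one level is good at all higher levels. So \eqref{eq:adj} gives
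\[
|A_S-A_0|\le C\sum_{i\ge0}\theta^{i+1}\lambda(2^i\rho_k)^{\sigma-1}\le M\lambda\rho_k^{\sigma-1}.
\]
By \eqref{eq:bad}, the cells whose $i$-th ancestor is $\theta^i\lambda$-bad satisfy $\sum\rho_S^n\le CX_{\theta^i\lambda}(\bu)$. Lemma \ref{lem:reduction} now yields
\[
W_{C\lambda}(\bu-\br)\le C\sum_{i\ge0}X_{\theta^i\lambda}(\bu)\le C\int_{\lambda/\theta}^\infty X_\mu(\bu)\frac{\dd\mu}{\mu}.
\]
Replace $\lambda$ by $\theta\lambda$.
\end{proof}

\section{Weighted truncated inequalities on John domains}\label{sec:trunc}

For $a\in\R$ and $0<\tau<1$, define $W^{a,\tau}_\lambda$ and $X^{a,\tau}_\lambda$ like $W_\lambda$ and $X_\lambda$, but with respect to the measure
\[
\chi_{\{|x-y|<\tau\delta(x)\}}\,\delta(x)^a\dd\nu_\gamma.
\]
On this set $\delta(x)$ is comparable to $\min\{\delta(x),\delta(y)\}$, so the weights are equivalent to those of \cite{ADDLO}. We first observe that the value of $\tau$ plays no role.

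\begin{lemma}\label{lem:tau}
On any bounded domain, and for all $\tau,\tau'\in(0,1)$, we have $W^{a,\tau}_{C\lambda}(\bu)\le CW^{a,\tau'}_\lambda(\bu)$ and $X^{a,\tau}_{C\lambda}(\bu)\le CX^{a,\tau'}_\lambda(\bu)$.
\end{lemma}

\begin{proof}
Fix an integer $N\ge\tau/(\tau'(1-\tau))$. If $|x-y|<\tau\delta(x)$, the points $x_i=x+\frac iN(y-x)$, $0\le i\le N$, satisfy $(1-\tau)\delta(x)\le\delta(x_i)\le2\delta(x)$ and $|x_{i+1}-x_i|<\tau'\delta(x_i)$. Moreover,
\[
D_\sigma\bu(x,y)\le N^{1-\sigma}\max_iD_\sigma\bu(x_i,x_{i+1}).
\]
The same bound holds for $E_\sigma$, because the points are collinear. Each map $(x,y)\mapsto(x_i,x_{i+1})$ is linear with Jacobian $N^{-n}$, so a change of variables completes the proof.
\end{proof}

\begin{theorem}\label{thm:trunc}
Let $\O$ be a John domain, let $(\sigma,\gamma)$ be admissible, and let $\tau_1,\tau_2\in(0,1)$ and $a\in\R$. Assume that $n+a+\gamma>\dim_A(\partial\O)$ in region {\rm(I)}, and that $n+a>\dim_A(\partial\O)$ in regions {\rm(II)} and {\rm(III)}. Then there is $C$ such that for every measurable $\bu$ there is $\br\in RM$ with
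\begin{equation}\label{eq:trunc}
W^{a,\tau_1}_{C\lambda}(\bu-\br)\le C\,X^{a,\tau_2}_\lambda(\bu)\qquad\text{for all }\lambda>0.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:tau}, we may take $\tau_1=\tau_0$ and $\tau_2=3/5$. For $t\ne t_0$ choose a ball $B_t\subset U_t\cap U_{\hat t}$ of radius $\ell_t/8$, and choose a ball $B_{t_0}\subset U_{t_0}$ of radius $\ell_{t_0}/8$. Let $\br_t$ be a best fit on $B_t$, let $A_t=\nabla\br_t$, and set $\br=\br_{t_0}$. By homogeneity we may assume $\lambda=1$. Put $Y_t=\nu_\gamma\{(x,y)\in U_t\times U_t:E_\sigma\bu>1\}$. By \eqref{eq:Ut},
\[
Y:=\sum_t\ell_t^aY_t\le CX_1^{a,3/5}(\bu).
\]
In region (IV), if $Y<\infty$ then $\bu$ is rigid on every $U_t$, and so $\bu=\br$. In regions (I), (II) and (III) define, respectively,
\[
G(z)=\chi_{\{z>1\}},\qquad G(z)=\min\{1,z^q\},\qquad G(z)=z^q\chi_{\{z>1\}}.
\]
For a cube $U$ of edge-length $\ell$, a matrix $M$ and $z=|M|\ell^{1-\sigma}$, polar coordinates give
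\begin{equation}\label{eq:linear}
cG(cz)\le\ell^{-n-\gamma}\nu_\gamma\{(x,y)\in U\times U:|M(x-y)|>|x-y|^\sigma\}\le CG(Cz).
\end{equation}
For the upper bound, use $|M(x-y)|\le|M||x-y|$. For the lower bound, keep only the pairs with $x\in\frac12U$, $|x-y|<\ell/4$ and $|M(x-y)|\ge\frac12|M||x-y|$.

Theorem \ref{thm:main} holds on $U_{\hat t}$ both with $\br_t$ and with $\br_{\hat t}$, with a constant independent of $t$. The triangle inequality and \eqref{eq:linear} give $\ell_t^{n+\gamma}G(b_t\ell_t^{1-\sigma})\le CY_{\hat t}$, where $b_t=c|A_t-A_{\hat t}|$. Set $b_{t_0}=0$ and $d=n+a+\gamma$. Each vertex has boundedly many children, so
\begin{equation}\label{eq:edges}
\sum_t\ell_t^d\,G(b_t\ell_t^{1-\sigma})\le CY.
\end{equation}
Let $H_t=\sum_{t'\preceq t}b_{t'}$. We claim that, for a small constant $c'\in(0,1)$,
\begin{equation}\label{eq:paths}
\sum_t\ell_t^d\,G(c'H_t\ell_t^{1-\sigma})\le CY.
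\end{equation}
Call $t$ \emph{large} if $b_t>\ell_t^{\sigma-1}$, and write $H_t=H_t'+H_t''$, where $H_t'$ collects the large vertices. If $\sigma<1$, then $H_t''\le C\ell_t^{\sigma-1}$ by \eqref{eq:sums}.

In (I) and (II) we have $G\le1$. By \eqref{eq:sums} and \eqref{eq:edges}, the vertices with $H_t'>0$ contribute at most $C\sum_{t\text{ large}}\ell_t^d\le CY$ to \eqref{eq:paths}. In (I) the other vertices contribute nothing if $c'$ is small. In (II), by \eqref{eq:hardy} and \eqref{eq:edges}, they contribute at most
\[
\sum_t\ell_t^{n+a}(H_t'')^q\le C\sum_{t\text{ not large}}\ell_t^{n+a}b_t^q\le CY.
\]
In (III), if $c'$ is small, the nonzero terms of \eqref{eq:paths} have $H_t\le2H_t'$. Their sum is at most
\[
C\sum_t\ell_t^{n+a}(H_t')^q\le C\sum_{t\text{ large}}\ell_t^{n+a}b_t^q\le CY.
\]
This proves the claim.

By \eqref{eq:Ut}, the sets $U_t\times U_t$ cover $\{|x-y|<\tau_0\delta(x)\}$. On $U_t$ write $\bu-\br=(\bu-\br_t)+(\br_t-\br)$, and note that $|A_t-A_{t_0}|\le H_t/c$. For a sufficiently large constant $L$, Theorem \ref{thm:main} and \eqref{eq:linear} give
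\[
W_L^{a,\tau_0}(\bu-\br)\le C\sum_t\ell_t^aY_t+C\sum_t\ell_t^d\,G(c'H_t\ell_t^{1-\sigma})\le CY.\qedhere
\]
\end{proof}

\section{Necessity of the hypotheses}\label{sec:sharp}

In this section $J$ is a fixed skew-symmetric matrix with $|J|=1$, and $B=B(0,1)$.

\begin{theorem}\label{thm:param}
If $(\sigma,\gamma)$ is not admissible, then \eqref{eq:main} and \eqref{eq:trunc} fail on every bounded domain, even if $\br$ is allowed to depend on $\lambda$.
\end{theorem}

\begin{proof}
After a translation and a dilation, $3B\subset\O$ and $|x-y|<\tau_1\delta(x)$ for $x,y\in3B$. Our fields will be supported in $\overline B$, and on the left-hand side we will use only pairs in $3B\times3B$. On all the pairs that matter in \eqref{eq:trunc}, $\delta(x)$ is then comparable to a constant. So the following arguments, written for \eqref{eq:main}, apply to both inequalities.

\emph{The case $\sigma=1$.} Let $\bu(x)=\log_+(1/|x|)Jx$. Then $|\varepsilon(\bu)|\le1$ on $\R^n$, so $E_1\bu\le1$ and $X_1(\bu)=0$. But for every $\br$, the field $\bu-\br$ is continuous and not Lipschitz in $B$. Hence $W_C(\bu-\br)>0$ for every $C$.

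\emph{The case $-1<\gamma\le0$.} Let $\bu(x)=\chi_B(x)Jx$. Since $\gamma>-1$,
\[
X_\lambda(\bu)\le2\nu_\gamma(B\times(\O\setminus B))<\infty\qquad\text{for all }\lambda.
\]
For any $\br$, either on $B$ or on a unit ball in $3B\setminus B$, the field $\bu-\br$ is affine with a gradient of norm at least $1/2$. So, given $\eta>0$, for all small $\lambda$ and all $\br$ we have $W_{C\lambda}(\bu-\br)\ge c\int_\eta^{1/2}t^{\gamma-1}\dd t$. This tends to infinity as $\eta\to0$, because $\gamma\le0$.

\emph{The case $0<q\le1$.} Suppose that the inequality holds, and let $\bu$ be Lipschitz and supported in $\overline B$. Put $\lambda=\rho^{1-\sigma}$ and $y=x+\rho h$, and let $\rho\to0$. For almost every $x$,
\[
\lambda^{-1}E_\sigma\bu(x,x+\rho h)\to|h|^{-1-\sigma}\,|h\cdot\varepsilon(\bu)(x)h|.
\]
The left side exceeds $1$ only where $\operatorname{Lip}(\bu)|h|^{1-\sigma}>1$. On that set $|h|^{\gamma-n}$ is integrable, since $q>0$. The reverse Fatou lemma gives
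\[
\limsup_{\rho\to0}\rho^{-\gamma}X_\lambda(\bu)\le\int_\O\int_{\{|\varepsilon(\bu)(x)||h|^{1-\sigma}\ge1\}}|h|^{\gamma-n}\dd h\dd x=C\int|\varepsilon(\bu)|^q.
\]
Let $\br_\rho$ be the rigid motion for the level $\lambda$, and let $A_\rho=\nabla\br_\rho$. Then
\[
\lambda^{-1}D_\sigma(\bu-\br_\rho)(x,x+\rho h)=|h|^{-\sigma}\Big|\frac{\bu(x+\rho h)-\bu(x)}{\rho}-A_\rho h\Big|.
\]
If $A_\rho$ were unbounded, this would tend to infinity for almost every $h$ along a subsequence. By Fatou's lemma so would $\rho^{-\gamma}W_{C\lambda}(\bu-\br_\rho)$, which is impossible. Hence $A_\rho\to A$ along a subsequence, and Fatou's lemma gives $\int_{3B}|\nabla\bu-A|^q\le C\int|\varepsilon(\bu)|^q$. As $\nabla\bu=0$ on $3B\setminus\overline B$, we conclude that
\[
\int|\nabla\bu|^q\le C\int|\varepsilon(\bu)|^q.
\]
For $q=1$ this contradicts Ornstein's theorem \cite{Or,CFM}, which states that no such inequality holds for compactly supported Lipschitz fields. For $q<1$ and $0<\eta<1/2$, take
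\begin{equation}\label{eq:test}
\bu_\eta(x)=\min\{1,(1-|x|)_+/\eta\}\,Jx.
\end{equation}
The left-hand side is at least $c$, while the right-hand side is at most $C\eta^{1-q}$, a contradiction for small $\eta$.
\end{proof}

We now turn to the domain and the weight. No separation property is assumed. When $\gamma>0$, the integrability condition below says that the measure in \eqref{eq:trunc} is finite. It is automatic for $a\ge-\gamma$.

\begin{theorem}\label{thm:john}
Let $\O$ be a bounded domain, $\sigma\in\R$, $\gamma>0$ and $\int_\O\delta^{a+\gamma}<\infty$. Suppose that \eqref{eq:trunc} holds for some $\tau_1,\tau_2\in(0,1)$, possibly with $\br$ depending on $\lambda$. Then $\O$ is a John domain and $n+a+\gamma>\dim_A(\partial\O)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:tau}, assume $\tau_1=3/5$ and $\tau_2=\tau_0$. Let $d=n+a+\gamma$, and let $m(T)=\sum_{t\in T}\ell_t^d$ for $T\subset\Gamma$. Then $m(\Gamma)<\infty$, which forces $d>0$. Regard $\Gamma$ as a graph in which touching cubes are joined, and fix a vertex $t_0$. Let $\partial T$ be the set of vertices of $T$ with a neighbor outside $T$.

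Given $T$ with $t_0\notin T$, let $\bu=Jx$ on $\bigcup_{t\in T}Q_t$ and $\bu=0$ elsewhere. By \eqref{eq:Ut} and $\gamma>0$, we have $X_\lambda^{a,\tau_0}(\bu)\le Cm(\partial T)$ for all $\lambda$. For any $\br$, the bound $|\nabla(\bu-\br)|\ge1/2$ holds either inside $Q_{t_0}$ or inside every $Q_t$ with $t\in T$. So, for finite $T'\subset T$ and small $\lambda$, the left-hand side of \eqref{eq:trunc} is at least $c\min\{\ell_{t_0}^d,m(T')\}$. Since $m(\Gamma)<\infty$, we obtain $m(T)\le Cm(\partial T)$. Thus $m(T\setminus\partial T)\le2^{-\alpha}m(T)$ for some $\alpha>0$. Iterating, with $\dist_\Gamma$ the graph distance,
\begin{equation}\label{eq:peel}
m\{t\in T:\dist_\Gamma(t,\Gamma\setminus T)>j\}\le2^{-\alpha j}m(T)\qquad\text{if }t_0\notin T.
\end{equation}

For $x\in\R^n$, let $T(x,R)=\{t:Q_t\subset B(x,R)\}$. If $R<R_0:=\ell_{t_0}/4$, then $t_0\notin T(x,2R)$. The cubes at graph distance at most $j$ from $t$ lie within distance $C2^j\ell_t$ of $Q_t$. Hence \eqref{eq:peel} gives
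\begin{equation}\label{eq:small}
m\{t\in T(x,R):\ell_t\le\eta R\}\le C\eta^\alpha m(T(x,2R))\qquad(R<R_0,\ \eta>0).
\end{equation}
There are at most $C\eta^{-n}$ other cubes in $T(x,R)$. Fixing $\eta$ small, we see that $\psi(R)=R^{-d}m(T(x,R))$ satisfies $\psi(R)\le\frac12\psi(2R)+C$ for $R<R_0$. Since $\psi\le R_0^{-d}m(\Gamma)$ on $[R_0,\infty)$, it follows that
\begin{equation}\label{eq:growth}
m(T(x,R))\le CR^d\qquad\text{for all }x\text{ and }R.
\end{equation}

Let $T_j$ be the set of vertices at graph distance at most $j$ from a given $t$. Suppose that $T_j$ contains neither $t_0$ nor a cube larger than $Q_t$. Then \eqref{eq:peel} and \eqref{eq:growth} give
\[
\ell_t^d\le2^{-\alpha j}m(T_j)\le C2^{-\alpha j}(j+1)^d\ell_t^d,
\]
which is impossible for large $j$. So there is $N$ such that, from any cube, at most $N$ steps lead to $Q_{t_0}$ or to a cube at least twice as large. Start from a cube containing a given point and repeat this procedure. As $\O$ is bounded, it ends at $Q_{t_0}$. Follow the resulting chain by a polygonal path through the centers and contact points of its cubes. If the $i$-th stage starts from a cube of edge-length $L_i$, its part of the path has length at most $CL_i$, and $\delta\ge cL_i$ along it. Since $L_{i+1}\ge2L_i$, this is a John curve.

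Finally, by \eqref{eq:cork}, each ball $B(\xi,\rho)$ with $\xi\in\partial\O$ and $\rho<R_0$ contains a Whitney cube of edge-length between $c\rho$ and $\rho$. Let $\rho<R<R_0/2$. By \eqref{eq:small} and \eqref{eq:growth}, a $2\rho$-separated subset of $\partial\O\cap B(x,R)$ has at most $C(R/\rho)^{d-\alpha}$ points. As $\partial\O$ is bounded, $\dim_A(\partial\O)\le d-\alpha<d$.
\end{proof}

\section{Fractional Korn inequalities on John domains}\label{sec:appl}

In this section $\O$ is a John domain and, unless stated otherwise, $\br$ is a best fit to $\bu$ on a fixed ball $B_0\subset\O$. By a \emph{potential} we mean a continuous nondecreasing function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. Integrating Theorem \ref{thm:main} against $\dd\Phi(\lambda)$, we obtain
\begin{equation}\label{eq:modular}
\int\Phi\Big(\frac{D_\sigma(\bu-\br)}{C}\Big)\dd\nu_\gamma\le C\int\Phi(E_\sigma\bu)\dd\nu_\gamma
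\end{equation}
for every admissible pair, with $C$ independent of $\Phi$. For $p=\infty$ we interpret the seminorms in \eqref{eq:fkorn} as the essential suprema of $D_s$ and $E_s$.

\begin{corollary}\label{cor:Lp}
Let $0<s<1$ and $0<p\le\infty$. Every measurable $\bu$ satisfies
\[
|\bu-\br|_{W^{s,p}(\O)}\le C|\bu|_{X^{s,p}(\O)},\qquad |\bu|_{W^{s,p}(\O)}\le C\big(|\bu|_{X^{s,p}(\O)}+\|\bu\|_{L^p(\O)}\big).
\]
If $1<p<\infty$, the first constant can be taken independent of $s$.
\end{corollary}

\begin{proof}
For $p<\infty$, use \eqref{eq:modular} with $\Phi(t)=t^p$, $\sigma=(1+s)/2$ and $\gamma=p(1-s)/2$. For $p=\infty$, use Theorem \ref{thm:main} with $\sigma=s$, $\gamma=1$ and $\lambda>|\bu|_{X^{s,\infty}(\O)}$. The second inequality follows, since \eqref{eq:fit} gives $|\nabla\br|\le C[\bu]_{B_0}\le C\|\bu\|_{L^p(\O)}$.

If $1<p<\infty$, we may instead take $\sigma=s+2$ and $\gamma=2p$. Then $q=2p/(1+s)\ge p$, and for $0\le s\le1$ these pairs form a compact subset of (II).
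\end{proof}

\begin{remark}
In the same way, Theorem \ref{thm:trunc} extends \cite[Theorems 5.2 and 5.6]{ADDLO} to all $0<p<\infty$ and all $\tau_1,\tau_2\in(0,1)$, with the rigid motion that it provides. For the weight $\delta^{p\beta}$, take $a=p\beta$ and $\gamma=p(\sigma-s)$, with $\sigma<1$ close to $1$. The resulting condition is $n+p(\beta+1-s)>\dim_A(\partial\O)$, which is the one assumed there.
\end{remark}

\begin{remark}
In region {\rm(I)} of Theorem \ref{thm:main}, the powers $t^\sigma$ and $t^\gamma$ may be replaced by positive measurable functions $\omega$ and $\mu$, each comparable to a constant on every interval $[t,2t]$, uniformly in $t$, provided that
\[
\sum_{j\le k}\frac{\omega(\rho_j)}{\rho_j}\le C\frac{\omega(\rho_k)}{\rho_k},\qquad\sum_{j\ge k}\mu(\rho_j)\le C\mu(\rho_k).
\]
Section \ref{sec:rigid} and the proof in that region use nothing else about the powers. This covers the kernels $\varrho$ of \cite{HM}. Indeed, they have the comparability property, and $M(t)=t^{n+p}\varrho(t)$ satisfies $\int_0^tM(r)\dd r/r\le CM(t)$. It follows that $M(t)\le C(t/t')^\alpha M(t')$ for $t\le t'$ and some $\alpha>0$. So we may take $\mu=M^{1/2}$ and $\omega=tM^{-1/(2p)}$, for which $t^{-n}\mu\,\omega^{-p}=\varrho$.
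\end{remark}

We finish with the measure $\nu_0$, for which \eqref{eq:main} fails. The finiteness assumption below is the one that gives all Lipschitz fields finite energy.

\begin{theorem}\label{thm:orlicz}
Let $0<s<1$, and let $\Phi$ be a potential such that $\Psi(t)=\int_0^t\Phi(\mu)\dd\mu/\mu$ is finite. There is a constant $C$ such that
\begin{equation}\label{eq:orlicz}
\int_\O\int_\O\Phi\Big(\frac{D_s(\bu-\br)}{C}\Big)\frac{\dd y\dd x}{|x-y|^n}\le C\int_\O\int_\O\Phi(E_s\bu)\frac{\dd y\dd x}{|x-y|^n}
\end{equation}
for all measurable $\bu$ if and only if $\Psi(t)\le C'\Phi(C't)$ for some $C'$ and all $t>0$. In particular, \eqref{eq:orlicz} holds for every convex potential, with a constant independent of $\Phi$.
\end{theorem}

\begin{proof}
Integrating Proposition \ref{prop:zero} against $\dd\Phi(\lambda)$ gives
\[
\int\Phi\big(D_s(\bu-\br)/C\big)\dd\nu_0\le C\int_0^\infty X_\mu(\bu)\Phi(\mu)\frac{\dd\mu}\mu=C\int\Psi(E_s\bu)\dd\nu_0.
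\]
Applied to $\bu/C'$, this proves sufficiency. If $\Phi$ is convex, then $\Psi\le\Phi$.

Conversely, assume \eqref{eq:orlicz}. By scaling, suppose that $B(0,3)\subset\O$. Take $\bu=H\bu_\eta$, where $H>0$ and $\bu_\eta$ is given by \eqref{eq:test}. On some ball of radius $1/2$, the field $\bu-\br$ is affine with a gradient of norm at least $H/2$. So the left-hand side of \eqref{eq:orlicz} is at least $c\Psi(cH)$.

If $|x-y|=t$ and $E_s\bu(x,y)\neq0$, then $x$ lies within $\eta+t$ of the unit sphere, hence in a subset of $\O$ of measure at most $C(\eta+t)$. Also, $E_s\bu\le CHt^{1-s}/\eta$ for $t\le\eta$, and $E_s\bu\le CH\eta^{-s}$ for $t>\eta$. Therefore
\[
\Psi(cH)\le C\eta\,\Psi(CH\eta^{-s})+C\Phi(CH\eta^{-s}),
\]
with constants $c<1<C$ independent of $H$ and $\eta$. By monotonicity of $\Phi$,
\[
\Psi(CH\eta^{-s})\le\Psi(cH)+\log(C\eta^{-s}/c)\,\Phi(CH\eta^{-s}).
\]
Fixing $\eta$ with $C\eta\le1/2$, we obtain $\Psi(t)\le C'\Phi(C't)$ for all $t>0$.
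\end{proof}

\end{document}
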